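\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gp}{\mathrm{GP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\nn}[1]{|\mkern-1.5mu|\mkern-1.5mu|#1|\mkern-1.5mu|\mkern-1.5mu|}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The $\ell_p$-Gaussian-Grothendieck problem has no overlap gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

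\begin{abstract}
For $2<p<\infty$, it is NP-hard to maximize a quadratic form over the unit sphere of $\ell_p^n$ within a constant factor that grows linearly in $p$. We prove that, when the coefficients are independent standard Gaussians, a $(1-\varepsilon)$-optimizer can be found in time $O(n^2)$, for every $2<p<\infty$ and every $\varepsilon>0$. No assumption on the Parisi measure is made. We also show that there are exponentially many near optimizers with any prescribed pairwise overlap in $[0,1)$, and we express the limiting maximum as a supremum over Brownian martingales. This settles two open problems of Chen and Sen. The main step is an inequality for the Parisi PDE with boundary condition $|x|^{p/(p-1)}$, which rules out gaps in the support of the order parameter.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction and main results}

Let $G_n$ be an $n\times n$ matrix of independent standard Gaussian variables. For $1\le p\le\infty$, the $\ell_p$-Gaussian-Grothendieck problem is
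\begin{equation}\label{problem}
\max_{\|x\|_p=1}\la G_nx,x\ra .
\end{equation}
It is an eigenvalue problem when $p=2$, and it is essentially the ground state problem of the Sherrington-Kirkpatrick (SK) model when $p=\infty$. For $2<p<\infty$ and a worst-case matrix with zero diagonal, the best approximation ratio attainable in polynomial time is $(\e|z|^p)^{2/p}$, with $z$ standard Gaussian, unless $\mathrm{P}=\mathrm{NP}$ \cite{GRSW,KNS}.

Chen and Sen \cite{CS} determined the asymptotics of \eqref{problem}. For $1\le p<2$ they exhibited explicit near optimizers. For $2<p<\infty$ they proved a Parisi formula for the limit, and they asked whether a near optimizer can be found in polynomial time and whether there are exponentially many nearly orthogonal near optimizers \cite[Section 13, Questions 2 and 3]{CS}. Their formula has since been extended to vector spins \cite{Dom} and shown to be universal \cite{SS}.

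Algorithms for mean-field spin glasses were developed by Subag \cite{Subag}, Montanari \cite{Mon}, and El Alaoui, Montanari and Sellke \cite{EMS}. They reach the optimum provided that the support of the Parisi measure has no gap. For the SK model this hypothesis was a long-standing conjecture. Auffinger, Chen and Zeng \cite{ACZ} showed that the support is infinite at zero temperature, and Zhou \cite{Zhou} showed that it is an interval near the critical temperature. Lopatto \cite{Lop1,Lop2} recently proved that it is an interval at all temperatures and fields; see \cite{HBC,OAI} for zero temperature. These results concern Ising spins. For soft spins in a quartic potential, full replica symmetry breaking has been studied in physics by Folena and Urbani \cite{FU}.

We answer both questions of Chen and Sen, on the whole range $2<p<\infty$. The statements are given in the next two subsections.

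\medskip
\noindent{\bf General notation.} We write $\nn{x}_p=n^{-1/p}\|x\|_p$ for $x\in\R^n$, and
\[
\gp_p=\lim_{n\to\infty}n^{-3/2}\max_{\nn{x}_p=1}\la G_nx,x\ra .
\]
This limit exists almost surely and is positive \cite{CS}. The set $\mathcal M_\varepsilon$ consists of all $x$ with $\|x\|_p=1$ for which $\la G_nx,x\ra$ is at least $1-\varepsilon$ times \eqref{problem}. An event holds with high probability if its probability tends to one as $n\to\infty$. Running times count arithmetic operations on real numbers. The letter $W$ denotes a standard Brownian motion, and $K$ a constant that may change between lines. We put
\[
\alpha=\frac1{p-1},\qquad \theta=1-\alpha,\qquad f(x)=\frac{|x|^{1+\alpha}}{1+\alpha}=\sup_{z\in\R}\Bigl(zx-\frac{|z|^p}{p}\Bigr).
\]

\subsection{Main result: near optimizers}

\begin{theorem}\label{thm:alg}
Let $2<p<\infty$ and $\varepsilon>0$. There is a randomized algorithm with running time at most $K(p,\varepsilon)n^2$ that, given $G_n$, outputs an element of $\mathcal M_\varepsilon$ with high probability.
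\end{theorem}

\begin{remark}
It follows that \eqref{problem} can be solved to accuracy $1-\varepsilon$ in polynomial time for every $1\le p\le\infty$. The range $p<2$ is covered by \cite{CS}, and $p=2$ is classical. The case $p=\infty$ is known from \cite{Lop1,Mon}, and it also follows from Theorem \ref{thm:alg} with $p$ large. Indeed, the ball $\{\nn{x}_p\le1\}$ contains the cube, and deleting the entries of such an $x$ that exceed $1+\delta$ in absolute value moves it by at most $(1+\delta)^{1-p/2}$ in $\nn{\cdot}_2$.
\end{remark}

The next theorem says that every overlap occurs among near optimizers, and does so exponentially often. The case $q=0$ was conjectured in \cite{CS}; for the SK model that case is due to Chen, Handschy and Lerman \cite{CHL}.

\begin{theorem}\label{thm:many}
Let $2<p<\infty$, $q\in[0,1)$ and $\varepsilon>0$. There is $c>0$ such that, with high probability, $\mathcal M_\varepsilon$ contains at least $e^{cn}$ vectors $x^i$ satisfying
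\[
\Bigl|\frac{\la x^i,x^j\ra}{\|x^i\|_2\|x^j\|_2}-q\Bigr|\le\varepsilon\qquad\text{for all }i\ne j.
\]
\end{theorem}

\subsection{Main result: the limit and the Parisi measure}

Let $(\mathcal F_s)$ be the filtration of $W$. Let $\cY$ be the set of $Y\in L^p(\mathcal F_1)$ such that $\e\bigl(\e[Y|\mathcal F_s]\bigr)^2=s$ for all $s\in[0,1]$, and put $\cE(Y)=\e[YW_1]/\|Y\|_{L^p}^2$.

\begin{theorem}\label{thm:mart}
For $2<p<\infty$, we have $\gp_p=\sqrt2\,\sup_{Y\in\cY}\cE(Y)$.
\end{theorem}

The right-hand side is the $\ell_p$ analogue of the control problem that gives the value of incremental message passing in \cite{EMS}. The content of the theorem is that this value is the true optimum.

All three theorems come from a statement about the Parisi functional. For $M\ge1$, let $\cN_M$ be the set of nonincreasing functions $m:[0,\infty)\to[0,M]$. For $m\in\cN_M$, let $U=U_m$ solve the Parisi PDE, written in reversed time,
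\begin{equation}\label{pde}
\partial_\tau U=\tfrac12\bigl(\partial_{xx}U+m(\tau)(\partial_xU)^2\bigr),\qquad U(0,\cdot)=f,
\end{equation}
and define
\[
\kappa(\tau)=\int_0^\tau m,\qquad \cP(u,m)=U_m(u,0)-\frac12\int_0^u\kappa(\tau)\,d\tau .
\]
A pair $(u,m)$ with $u>0$ determines a probability measure $\mu$ on $[0,u]$ through
\begin{equation}\label{mu}
\gamma(s):=M\mu([0,s])=m(u-s)\qquad\text{for almost every }s\in[0,u].
\end{equation}
The bound $M$ plays the role of an inverse temperature and will be sent to infinity.

\begin{theorem}\label{thm:gap}
Let $2<p<\infty$. For every $M\ge1$ there are $u>0$ and $m\in\cN_M$ such that
\[
\cP(u,m)=\min_{m'\in\cN_M}\cP(u,m')=\max_{u'>0}\min_{m'\in\cN_M}\cP(u',m')
\]
and $\supp\mu$ is an interval $[0,q]$. Moreover $0<u-q\le K/M$, where $K$ depends only on $p$.
\end{theorem}

\section{Overview of the paper}

\subsection{Proof sketch for Theorem \ref{thm:gap}}

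Write $B,C,D$ for the first three $x$-derivatives of $U$. Let $B_s,C_s,D_s$ be their values along the diffusion associated with \eqref{pde}, and let $\Gamma(s)=\e B_s^2$, so that $\Gamma'(s)=\e C_s^2$. At a minimizer, $\Gamma(s)=s$ and $\Gamma'(s)\le1$ on the support \cite{AC,JT}. A gap therefore contains a local maximum of $\Gamma'$, and we want to show that $\Gamma'''>0$ there. This reduction, the use of the law of the diffusion weighted by $C^2$, and the factorization of its density in Lemma \ref{lem:density} are taken from Lopatto \cite{Lop1,Lop2}.

The inequalities that Lopatto proves for Ising spins are false here. In terms of $y=-D/C$ and $b=mB$, he uses that $y$ is increasing on $(0,\infty)$ and that $y\ge2b$. For the boundary condition $f$, we have $y\to0$ and $b\to\infty$ as $x\to\infty$. Our proof has three new ingredients.

The first is a pair of differential inequalities that are preserved by \eqref{pde} and remain informative for all values of the ratio $r=y/b$. The second is an explicit integration by parts, with coefficients depending on $r$, which turns these inequalities into the bound
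\begin{equation}\label{sketch}
\Gamma'''(s)>\frac{27}{50}\Bigl(\frac m\kappa\Bigr)^2\Bigl(\e C_s^2-\frac{\e C_s}{\kappa}\Bigr),\qquad\kappa=\kappa(u-s),
\end{equation}
on any interval where $\gamma$ equals a constant $m>0$. The search for such an identity was suggested by the sum-of-squares formulas of Cheng and Geng \cite{CG} for derivatives of the entropy along the heat flow. The negative term in \eqref{sketch} pays for the region where $r$ is small. The third ingredient removes this term. Optimality in the self-overlap $u$, a parameter that is absent for Ising spins, implies that $\e C_s\le\kappa\,\e C_s^2$ at the maximum of $\Gamma'$ on a gap.

\subsection{Proof sketch for Theorems \ref{thm:alg}, \ref{thm:many} and \ref{thm:mart}}

Once there is no gap, the martingale $B_s$ satisfies $\e B_s^2=s$ on $[0,q]$. After rescaling it gives an element of $\cY$, and the Parisi formula of \cite{CS} shows that this element nearly attains $\gp_p/\sqrt2$. Any element of $\cY$ can be turned into an algorithm by the method of \cite{EMS,Mon}. Running the algorithm from correlated random seeds gives Theorem \ref{thm:many}. A related branching construction was used by Sellke \cite{Sel}.

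\subsection{Organization}

Section \ref{sec:pde} lists the basic facts about \eqref{pde}. Section \ref{sec:ineq} proves the two differential inequalities, and Section \ref{sec:convex} proves \eqref{sketch}. Theorem \ref{thm:gap} is proved in Section \ref{sec:gap}, and the other theorems in Section \ref{sec:alg}. Section \ref{sec:open} lists open questions. Appendix \ref{app:elem} verifies an elementary inequality, and Appendix \ref{app:pde} contains the proofs for Section \ref{sec:pde}.

\section{Properties of the Parisi PDE}\label{sec:pde}

Fix $M,T<\infty$. When $m$ is a step function, $U_m$ is given by the Hopf-Cole formula: if $m$ is constant on $(\tau_0,\tau)$, then
\begin{equation}\label{hc}
U(\tau,x)=\frac1m\log\e\exp mU(\tau_0,x+W_{\tau-\tau_0}),
\end{equation}
read as the heat flow when $m=0$. On functions of $(\tau,x)$, a prime denotes $\partial_x$. Thus $B=U'$, $C=U''$ and $D=U'''$.

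\begin{proposition}\label{prop:reg}
The map $m\mapsto U_m$ extends to $\cN_M$, continuously from $L^1[0,T]$ to the topology of locally uniform convergence on $[0,T]\times\R$. The following hold, with bounds that are uniform in $m$.
\begin{itemize}
\item[$(i)$] $U$ is nonnegative, even and convex in $x$. The function $B$ is continuous on $[0,T]\times\R$, and $|B|\le K(1+|x|^\alpha)$.
\item[$(ii)$] For $\tau_0>0$, each $x$-derivative of $U$ is continuous and polynomially bounded on $[\tau_0,T]\times\R$, and it depends continuously on $m$, locally uniformly.
\item[$(iii)$] For $\tau>0$, we have $C>0$ on $\R$ and $D<0$ on $(0,\infty)$.
\item[$(iv)$] $U(\tau,x)\ge zx+\kappa(\tau)z^2/2-|z|^p/p$ for all $z\in\R$.
\end{itemize}
\end{proposition}

To apply the maximum principle we smooth the initial condition. For $\varepsilon>0$, define $f_\varepsilon$ by
\[
f_\varepsilon(0)=f_\varepsilon'(0)=0,\qquad f_\varepsilon''(x)=\alpha(\varepsilon^2+x^2)^{-\theta/2}.
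\]

\begin{lemma}\label{lem:smooth}
Let $m$ be a step function and replace $f$ by $f_\varepsilon$ in \eqref{pde}. Then all $x$-derivatives of the solution are continuous and polynomially bounded on $[0,T]\times\R$. On $[0,T]\times[0,\infty)$, with constants depending on $\varepsilon$ and $m$,
\[
C\asymp(1+x)^{-\theta},\qquad -D\asymp x(1+x)^{-\theta-2},\qquad |D'|\le K(1+x)^{-\theta-2}.
\]
As $\varepsilon\downarrow0$, the solution and its $x$-derivatives converge to those of $U_m$ for $\tau>0$.
\end{lemma}

Given $(u,m)$, let $\gamma$ be as in \eqref{mu}, and let
\[
dX_s=\gamma(s)B(u-s,X_s)\,ds+dW_s,\qquad X_0=0.
\]
We write $B_s=B(u-s,X_s)$, and likewise $C_s$, $D_s$, $D_s'$. Put $\Gamma(s)=\e B_s^2$.

\begin{lemma}\label{lem:ito}
This equation has a unique strong solution on $[0,u]$, and $\sup_s|X_s|$ has all moments. The process $(B_s)_{s\le u}$ is a continuous martingale. On $[0,u)$,
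\begin{equation}\label{ito}
dB_s=C_s\,dW_s,\qquad dC_s=-\gamma C_s^2\,ds+D_s\,dW_s,\qquad \Gamma'(s)=\e C_s^2 .
\end{equation}
On an open interval where $\gamma$ equals a constant $m$,
\begin{equation}\label{third}
\Gamma''=\e\bigl[D_s^2-2mC_s^3\bigr],\qquad \Gamma'''=\e\bigl[(D_s')^2-12mC_sD_s^2+6m^2C_s^4\bigr].
\end{equation}
Moreover $U(u,0)=\e f(X_u)-\frac12\int_0^u\gamma\Gamma$, and for $\tilde m\in\cN_M$ with associated function $\tilde\gamma$,
\begin{equation}\label{variation}
\frac{d}{d\lambda}\cP\bigl(u,m+\lambda(\tilde m-m)\bigr)\Big|_{\lambda=0+}=\frac12\int_0^u(\tilde\gamma-\gamma)(s)\bigl(\Gamma(s)-s\bigr)\,ds .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:density}
Suppose that $\gamma$ equals a constant $m$ near $s\in(0,u)$. Then $X_s$ has a density $\exp(mU(u-s,x)-V(x))$, where $V$ is smooth and even. The function $v=V'$ satisfies $v\ge0$ and $v'\le v/x$ on $(0,\infty)$.
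\end{lemma}

We will use the following maximum principle \cite[Chapter 2, Section 4]{Fri}. Let $\Phi$ be a continuous, polynomially bounded classical solution of $\partial_\tau\Phi\ge\frac12\Phi''+\beta\Phi'+\pi\Phi$ on a line or a half-line, where $|\beta|\le K(1+|x|)$ and $\pi\le K(1+x^2)$. If $\Phi\ge0$ on the parabolic boundary, then $\Phi\ge0$.

Finally we state what we need from \cite{CS}. Put
\[
\psi(e)=\sup_{z\ge0}\bigl(ez^2-z^p/p\bigr),\qquad L=\psi\bigl(\gp_p/\sqrt2\bigr)>0 .
\]
The function $\psi$ vanishes for $e\le0$, and it is a positive multiple of $e^{p/(p-2)}$ for $e\ge0$.

\begin{theorem}[Chen and Sen]\label{thm:CS}
For every $M\ge1$, we have $L\le\sup_{u>0}\inf_{m\in\cN_M}\cP(u,m)$.
\end{theorem}

This is the upper bound in \cite[Theorem 1.9]{CS}, with $t=\sqrt2/p$ and $\lambda=0$. In the notation of that paper, $L_p(t)=\sqrt2L$ by homogeneity. For a step function $m$, the order parameter $m(u-\cdot)/\sqrt2$ has PDE solution $\sqrt2\,U_m(u-s,x/\sqrt2)$ and Parisi functional $\sqrt2\,\cP(u,m)$. Step functions are dense in $\cN_M$.

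\section{Two differential inequalities}\label{sec:ineq}

For $x>0$ and $m=m(\tau)>0$, define
\begin{equation}\label{vars}
b=mB,\quad c=mC,\quad y=-\frac DC,\quad \omega=\frac CB,\quad \zeta=\omega-\frac{D'}{D},\quad r=\frac yb,\quad \eta=\frac1{\kappa C}.
\end{equation}
Then $c=b\omega$ and
\begin{equation}\label{derivs}
b'=c,\qquad c'=-cy,\qquad \omega'=-\omega(y+\omega),\qquad y'=y(y+\omega-\zeta),\qquad r'=r(y-\zeta).
\end{equation}
Let $\cL=\partial_\tau-\frac12\partial_{xx}-b\,\partial_x$. Differentiating \eqref{pde} gives
\begin{equation}\label{lin}
\cL B=0,\qquad \cL C=cC,\qquad \cL D=3cD .
\end{equation}
Set
\[
a_p=\max\Bigl(\frac25,\frac{2(p-2)}{3p-2}\Bigr)<\frac23,\qquad \lambda_a(r)=\frac12+\frac1{r+a}.
\]

\begin{proposition}\label{prop:inv}
Let $m\in\cN_M$ be constant and positive near $\tau>0$. Then at time $\tau$, for all $x>0$,
\begin{align}
\zeta&\ge\lambda_{a_p}(r)\,y,\label{inv1}\\
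\eta&\ge p-2-(p-1)r.\label{inv2}
\end{align}
\end{proposition}

By Proposition \ref{prop:reg} we may assume that $m$ is a step function. It is positive on $[0,\tau]$. In both proofs we start the PDE from $f_\varepsilon$ and let $\varepsilon\downarrow0$ at the end, using Lemma \ref{lem:smooth}.

\subsection{Proof of \eqref{inv1}}

Write $a=a_p$ and
\[
\Lambda(y,b)=\lambda_a(r)y=\frac y2+\frac{yb}{y+ab},\qquad \Phi=\zeta-\Lambda .
\]
We must show that $\Phi\ge0$.

At time zero, $y=\theta x/(\varepsilon^2+x^2)$, so $xy$ is increasing in $x$. Since $(xC)'=C(1-xy)$, we get $xC\ge B(1-xy)$, that is, $\omega\ge1/x-y$. Hence
\[
\zeta=\omega-\frac1x+\frac{(\theta+2)x}{\varepsilon^2+x^2}\ge\frac{2}{\theta}\,y\ge\Bigl(\frac12+\frac1a\Bigr)y\ge\Lambda,
\]
where we used $a\ge2(p-2)/(3p-2)$. At a jump of $m$, the functions $y$ and $\zeta$ do not change, while $b$ and hence $\Lambda$ decrease. It remains to propagate the inequality through an interval on which $m$ is constant.

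If $\cL F=\pi F$ and $F\ne0$, then $\phi=-F'/F$ satisfies $\cL\phi=-\phi\phi'+c\phi-\pi'$. Apply this to the three equations in \eqref{lin}, and put $\cL_*=\cL-(\omega-\zeta)\partial_x$. With \eqref{derivs}, we obtain
\[
\cL_*\zeta=(c-\omega y-\omega^2)\zeta+3cy,\qquad \cL_*y=-y(y+\omega-\zeta)^2+2cy,\qquad \cL_*b=-b\omega(\omega-\zeta).
\]
Put $\Lambda_1=y\,\partial_y\Lambda$ and $\Lambda_2=\frac12y^2\partial_{yy}\Lambda$. Since $\Lambda$ is homogeneous of degree one, $b\,\partial_b\Lambda=\Lambda-\Lambda_1$, and its Hessian evaluated on $(y',b')$ equals $2\Lambda_2(y-\zeta)^2$. The chain rule gives
\[
\cL_*\Phi=(\Lambda_1+\Lambda_2)(y-\zeta)^2-\omega^2\Phi+\omega\bigl[(b-y-\Lambda_1-\Lambda)\zeta+3by+2\Lambda_1(y-b)\bigr].
\]
Substituting $\zeta=\Lambda+\Phi$ in the bracket, we arrive at
\begin{equation}\label{Phi}
\cL_*\Phi=\pi\Phi+(\Lambda_1+\Lambda_2)(y-\zeta)^2+\omega S,
\end{equation}
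where
\[
\pi=\omega(b-y-\Lambda_1-\Lambda-\omega),\qquad S=(b-y-\Lambda)\Lambda+3by+\Lambda_1(2y-2b-\Lambda).
\]
Let $\chi=a/(r+a)\in(0,1)$. Then
\[
\frac{\Lambda}{b}=\frac r2+1-\chi,\qquad \frac{\Lambda_1}{b}=\frac r2+\chi(1-\chi),\qquad \frac{\Lambda_2}{b}=-\chi(1-\chi)^2,
\]
and, using $r\chi=a(1-\chi)$,
\[
S=b^2\chi(1-\chi)\Bigl(4r+\chi+\frac{5a}2-2\Bigr).
\]
Thus $\Lambda_1+\Lambda_2\ge0$. Also $S\ge0$, because $\chi\ge1-r/a$ and $a\ge2/5$. So $\cL_*\Phi\ge\pi\Phi$, and $\pi\le c\le K$.

Note that $\zeta=-(\log(-D/B))'$. By Lemma \ref{lem:smooth}, $-D/B$ is a smooth, even and positive function on $\R$. Hence $\Phi$ extends continuously by zero to $x=0$. By the same lemma, $\Phi\to0$ as $x\to\infty$, uniformly in time. If $\Phi$ took a negative value, then $e^{-(K+1)\tau}\Phi$ would attain a negative minimum at a point with $x>0$, after the start of the interval. At this point $\cL_*\Phi\le(K+1)\Phi<\pi\Phi$, a contradiction. \qed

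\subsection{Proof of \eqref{inv2}}

Fix $p'\in(2,p)$ and consider
\[
Z=(p'-1)xC+(p'-2)\kappa BC-B .
\]
At time zero, $Z\le K\varepsilon^2|D|$ on $[0,\infty)$, with $K$ independent of $\varepsilon$. By scaling it suffices to check this for $\varepsilon=1$. In that case $Z=O(x)$ near zero, and $Z<0$ for large $x$ because $xC/B\to1/(p-1)$.

On an interval where $m$ is constant, \eqref{lin} gives
\[
(\cL-c)(xC)=|D|-mBC,\qquad(\cL-c)(BC)=C|D|,\qquad(\cL-c)B=-mBC .
\]
Since $\partial_\tau\kappa=m$, the terms containing $mBC$ cancel, and
\[
(\cL-c)Z=\bigl(p'-1+(p'-2)\kappa C\bigr)|D| .
\]
Let $\varphi(\tau)=(p'-1)\kappa/m+K\varepsilon^2$. Then
\[
(\cL-c)(\varphi|D|)=(p'-1+2m\varphi C)|D|\ge(\cL-c)Z .
\]
The function $\varphi$ jumps upward when $m$ jumps, and $Z=D=0$ at $x=0$. The maximum principle gives $Z\le\varphi|D|$. Let $\varepsilon\downarrow0$, drop the term $(p'-1)xC$, divide by $\kappa BC$, and let $p'\uparrow p$. \qed

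\section{The third derivative on a gap}\label{sec:convex}

\begin{proposition}\label{prop:key}
Let $2<p<\infty$. Suppose that $\gamma$ equals a constant $m>0$ near $s\in(0,u)$, and let $\kappa=\kappa(u-s)$. Then
\[
\Gamma'''(s)>\frac{27}{50}\Bigl(\frac m\kappa\Bigr)^2\Bigl(\e C_s^2-\frac{\e C_s}{\kappa}\Bigr).
\]
\end{proposition}

The proof adds an exact derivative to the integrand in \eqref{third}, so that the inequality holds pointwise. The pointwise statement is the next lemma, which is proved in Appendix \ref{app:elem}. Put
\[
g(r)=\tfrac16(r-1)_+(13r+4).
\]

\begin{lemma}\label{lem:elem}
For each $p>2$ there is a nondecreasing, piecewise smooth $h:(0,\infty)\to[0,\infty)$, with finitely many breakpoints and with $h(r)=r^2+\frac{59}{10}$ for $r>\frac8{15}$, such that the following holds. Let $r,k,\eta>0$ and $w$ satisfy
\[
w\ge r^2\lambda_{a_p}(r),\qquad \eta\ge p-2-(p-1)r,
\]
where $r$ is not a breakpoint of $g$ or $h$. Then
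\begin{equation}\label{R}
R:=(w-rk)^2-12r^2k+6k^2+(1-2r+3k)g+(3r-1-k)kh+(g'-kh')(r^2-w)
\end{equation}
satisfies $R\ge\frac{27}{50}k^2\eta^2(1-\eta)$, with strict inequality if $\eta\ne2/3$.
\end{lemma}

\begin{proof}[\bf Proof of Proposition \ref{prop:key}]
We work at time $\tau=u-s$ on the half-line $x>0$, with the notation \eqref{vars}. Put
\[
k=\frac c{b^2},\qquad w=\frac{y\zeta}{b^2}.
\]
By Proposition \ref{prop:inv}, the two inequalities assumed in Lemma \ref{lem:elem} hold at every $x>0$. By \eqref{derivs}, $r'=b(r^2-w)$. This is negative whenever $r\le1$, since then $\lambda_{a_p}(r)>1$. So $r$ takes each value in $(0,1]$ at most once, and it crosses that value downward.

Let $\rho$ be $C^2$ times the density of $|X_s|$. By Lemma \ref{lem:density} and \eqref{third},
\[
\frac{\rho'}{\rho}=b-2y-v,\qquad \Gamma'''(s)=\int_0^\infty\rho\,I\,dx,
\]
where
\[
I=y^2(\zeta-\omega)^2-12cy^2+6c^2=b^4\bigl[(w-rk)^2-12r^2k+6k^2\bigr].
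\]
Write $\nabla F=F'+(b-2y)F$, and define
\[
H=b^3g(r)-bc\,h(r),\qquad J=\frac34\Bigl(2yb-b^2+\frac bx-c\Bigr)1_{\{r>1\}},\qquad Q=\rho\,(H-vJ).
\]
We have $J\ge0$, because $b$ is concave and $b(0)=0$. From \eqref{derivs},
\begin{align*}
\nabla(b^3g)&=b^4\bigl[(1-2r+3k)g+g'(r^2-w)\bigr],\\
\nabla(bch)&=b^4\bigl[(1-3r+k)kh+kh'(r^2-w)\bigr],
\end{align*}
where $g'$ and $h'$ are derivatives in $r$. Hence, away from finitely many points,
\begin{equation}\label{IH}
I+\nabla H=b^4R .
\end{equation}

We claim that
\begin{equation}\label{ceiling}
H+\nabla J+J/x\le0 .
\end{equation}
For $r<1$ this is clear, as $J=0$ and $H\le0$. For $r>1$, \eqref{derivs} gives
\[
\nabla J+\frac Jx=\frac34\bigl[c(7y-3b)-b(2y\zeta+2y^2-4yb+b^2)\bigr];
\]
all terms containing $1/x$ cancel. Since $a_p\le2/3$, we have $2w\ge r^2+2r-4/3$. Therefore
\[
\frac{H+\nabla J+J/x}{b^3}\le-\frac{r^2+5}{12}-k\Bigl(r^2-\frac{21}4r+\frac{163}{20}\Bigr)<0,
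\]
which proves \eqref{ceiling}. Using $v\ge0$, $v'\le v/x$ and $J\ge0$, we deduce that
\[
\frac{Q'}{\rho}=\nabla H-vH-v\nabla J-v'J+v^2J\ge\nabla H .
\]
Together with \eqref{IH} and Lemma \ref{lem:elem}, this yields
\begin{equation}\label{pointwise}
\rho I+Q'>\frac{27}{50}\rho\,c^2\eta^2(1-\eta)=\frac{27}{50}\Bigl(\frac m\kappa\Bigr)^2\rho\Bigl(1-\frac1{\kappa C}\Bigr)
\end{equation}
away from finitely many points. Here we used that $\eta$ is strictly increasing in $x$.

It remains to integrate. The ratio $r$ is bounded near the origin, so $Q(0+)=0$. All jumps of $Q$ are upward: as $r$ decreases through a breakpoint, $h(r)$ and $J$ can only drop, and $g$ is continuous. Hence $\int_0^xQ'\le Q(x)$. Finally, $Q\le\rho b^3g\le3\rho by^2$, and this function is integrable because $\e|B_s|D_s^2<\infty$. So $\liminf_{x\to\infty}Q(x)\le0$. Integrating \eqref{pointwise} completes the proof.
\end{proof}

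\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

\subsection{Choice of the optimizer}

The restrictions of the elements of $\cN_M$ to a bounded interval form a compact subset of $L^1$. By Proposition \ref{prop:reg}, the minimum $\ell(u)=\min_{m\in\cN_M}\cP(u,m)$ is attained, it is continuous in $u$, and $\ell(0)=0$. For $m_0=1_{[0,1)}$, we have $U_{m_0}(\tau,x)\le K(1+|x|^{1+\alpha})$ when $\tau\le1$, and the PDE is the heat equation afterwards. Hence
\begin{equation}\label{ell}
\ell(u)\le\cP(u,m_0)\le K\bigl(1+u^{(1+\alpha)/2}\bigr)-u/2,
\end{equation}
with $K$ independent of $M$. By Theorem \ref{thm:CS}, $\sup\ell\ge L>0$. So $\ell$ attains its maximum at some $u>0$, and both $u$ and $\ell(u)$ are bounded uniformly in $M$.

Take $u_j\downarrow u$ and minimizers $m_j$ of $\cP(u_j,\cdot)$. Along a subsequence, $m_j$ converges to a minimizer $m$ of $\cP(u,\cdot)$. We have
\[
\cP(u_j,m_j)=\ell(u_j)\le\ell(u)\le\cP(u,m_j).
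\]
Since $B(\tau,0)=0$, the PDE gives $\partial_u\cP=\frac12(C(u,0)-\kappa(u))$. Dividing by $u_j-u$ and passing to the limit, we obtain
\begin{equation}\label{selfoverlap}
C(u,0)\le\kappa(u).
\end{equation}
We fix this pair $(u,m)$. Proposition \ref{prop:reg}$(iv)$ gives $\ell(u)\ge\psi(\kappa(u)/2)-u\kappa(u)/2$. As $\psi$ is superlinear,
\begin{equation}\label{kappabound}
\kappa(u)\le K\qquad\text{uniformly in }M.
\end{equation}

\subsection{Optimality conditions}

Let $\Theta(q)=\int_q^u(\Gamma(s)-s)\,ds$. Taking $\tilde\gamma=M1_{[q,u]}$ in \eqref{variation} gives $\Theta(q)\ge\int\Theta\,d\mu$ for every $q\in[0,u]$. So each point of $\supp\mu$ minimizes $\Theta$, and therefore
\begin{equation}\label{opt}
\Gamma(q)=q\quad\text{and}\quad\Gamma'(q)\le1\qquad\text{for }q\in\supp\mu\cap[0,u).
\end{equation}
For $q=0$ we use here that $\Gamma(0)=0$.

By \eqref{ito} and \eqref{selfoverlap},
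\[
\e C_s=C(u,0)-\int_0^s\gamma\,\Gamma'\le\kappa(u-s)-\int_0^s\gamma\,(\Gamma'-1).
\]
Integrating by parts and using \eqref{opt}, we get
\begin{equation}\label{meanC}
\e C_s\le\kappa(u-s)+\gamma(s)\bigl(s-\Gamma(s)\bigr),\qquad 0\le s<u .
\end{equation}
Since $C$ is decreasing in $|x|$, we have $C(\tau,x)\ge(B(\tau,2z)-B(\tau,z))/z$ for $|x|\le z$. The right-hand side has a positive limit as $\tau\downarrow0$, so $\liminf_{s\uparrow u}\e C_s>0$. Now \eqref{meanC} forces $\Gamma(u)<u$. Thus $u$ does not minimize $\Theta$, and $q:=\max\supp\mu<u$. As $\gamma=M$ on $[q,u]$, \eqref{kappabound} gives $u-q\le K/M$.

\subsection{Absence of gaps}

Suppose that $q_0=\min\supp\mu>0$. On $(0,q_0)$ we have $\gamma=0$ and $\Gamma''=\e D_s^2>0$. Hence $\Gamma'<\Gamma'(q_0)\le1$ there, which contradicts $\Gamma(q_0)=q_0$. So $0\in\supp\mu$.

Suppose next that $q_1<q_2$ belong to $\supp\mu$ and that $\mu((q_1,q_2))=0$. Then $\gamma$ equals a constant $m_*>0$ on $(q_1,q_2)$. By \eqref{opt}, the function $\Gamma'$ has mean one on $[q_1,q_2]$, and it is at most one at the endpoints. It therefore attains its maximum over $[q_1,q_2]$ at an interior point $s$, where
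\[
\Gamma'(s)\ge1,\qquad\Gamma'''(s)\le0 .
\]
Write $\kappa=\kappa(u-s)\ge m_*(q_2-s)$. Since $\Gamma(q_2)=q_2$,
\[
m_*\bigl(s-\Gamma(s)\bigr)=m_*\int_s^{q_2}(\Gamma'-1)\le\kappa\bigl(\Gamma'(s)-1\bigr).
\]
By \eqref{meanC}, $\e C_s\le\kappa\Gamma'(s)=\kappa\,\e C_s^2$. Proposition \ref{prop:key} now gives $\Gamma'''(s)>0$, a contradiction. Hence $\supp\mu=[0,q]$. \qed

\section{Proofs of Theorems \ref{thm:alg}, \ref{thm:many} and \ref{thm:mart}}\label{sec:alg}

\subsection{A nearly optimal martingale}

Call $Y\in\cY$ odd if it changes sign when $W$ is replaced by $-W$.

\begin{proposition}\label{prop:Y}
For every $\varepsilon>0$ there is an odd $Y\in\cY$ with $\cE(Y)\ge\gp_p/\sqrt2-\varepsilon$.
\end{proposition}

\begin{proof}
Let $u,m,q$ be as in Section \ref{sec:gap}. Since $B_u=f'(X_u)$, we have $f(X_u)=B_uX_u-|B_u|^p/p$. The martingale property gives $\e[B_uX_u]=\e[B_uW_u]+\int_0^u\gamma\Gamma$. Also $\int_0^u\kappa=\int_0^us\gamma(s)\,ds$. By Theorem \ref{thm:CS} and Lemma \ref{lem:ito},
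\[
L\le\cP(u,m)=\e[B_uW_u]-\frac{\e|B_u|^p}{p}+\frac12\int_0^u\gamma(s)\bigl(\Gamma(s)-s\bigr)\,ds .
\]
The last integral equals $M\min\Theta$, which is at most $M\Theta(u)=0$. Next, $\e|B_u|^p\ge\e|B_q|^p$. Finally, $\e C_s\le C_0=\Gamma'(0)^{1/2}\le1$, so
\[
\e[B_uW_u]-\e[B_qW_q]=\int_q^u\e C_s\,ds\le K/M .
\]
Altogether,
\begin{equation}\label{near}
L-K/M\le\e[B_qW_q]-\e|B_q|^p/p .
\end{equation}
In particular $q>0$ for large $M$. By \eqref{opt}, $\e B_s^2=s$ on $[0,q]$. Thus $Y=B_q/\sqrt q$ belongs to $\cY$ for the Brownian motion $(W_{qs}/\sqrt q)_{s\le1}$. It is odd because $B$ is odd in $x$. The right-hand side of \eqref{near} is at most $\psi(\cE(Y))$, and $L=\psi(\gp_p/\sqrt2)$. It remains to take $M$ large.
\end{proof}

\subsection{Message passing}

Let $A=(G_n+G_n^T)/\sqrt{2n}$, whose operator norm tends to $2$, and put
\[
E_n(x)=\frac{\la Ax,x\ra}{2n}=\frac{\la G_nx,x\ra}{\sqrt2\,n^{3/2}}.
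\]
We use state evolution in the form of \cite[Proposition 3.1]{EMS}. Let $F_k:\R^{k+1}\to\R$ be Lipschitz, and let $Z^0$ have a finite second moment. Let $(Z^k)_{k\ge1}$ be a centered Gaussian sequence, independent of $Z^0$, with
\[
\e[Z^{j+1}Z^{k+1}]=\e[F_jF_k],\qquad\text{where }F_k=F_k(Z^0,\dots,Z^k).
\]
Let $z^0\in\R^n$ have i.i.d.\ entries with the law of $Z^0$, independent of $A$. Applying $F_k$ coordinatewise, set
\begin{equation}\label{amp}
x^k=F_k(z^0,\dots,z^k),\qquad z^{k+1}=Ax^k-\sum_{j=1}^k\e[\partial_jF_k]\,x^{j-1}.
\end{equation}
Then $n^{-1}\sum_i\phi(z_i^0,\dots,z_i^k)\to\e\phi(Z^0,\dots,Z^k)$ in probability, for every $\phi$ satisfying $|\phi(z)-\phi(z')|\le K(1+|z|+|z'|)|z-z'|$.

The next proposition adapts the incremental scheme of \cite{EMS,Mon}. Let $T_\ell$ be the projection of $\R$ onto $[-\ell,\ell]$.

\begin{proposition}\label{prop:amp}
Let $Y\in\cY$ and $\varepsilon>0$. There are $N,\ell<\infty$ and an iteration \eqref{amp} with centered Gaussian $Z^0$, all independent of $n$, such that $x=T_\ell(x^{N-1})$ has the following properties. The norms $\nn{x}_2$ and $\nn{x}_p$ converge in probability to positive constants, and with high probability
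\[
E_n(x)/\nn{x}_p^2\ge\cE(Y)-\varepsilon .
\]
If $Y$ is odd, then $x$ is an odd function of $z^0$ for each $A$.
\end{proposition}

\begin{proof}
Write $Y=\int_0^1\beta_s\,dW_s$. The definition of $\cY$ says that $\e\beta_s^2=1$ for almost every $s$. Let $\Delta_j=W_{(j+1)/N}-W_{j/N}$. For large dyadic $N$, we can approximate $\beta$ in $L^2(ds\otimes d\mathbb P)$ by a process that equals $\beta_j(\Delta_0,\dots,\Delta_{j-1})$ on $[j/N,(j+1)/N)$, where each $\beta_j$ is a nonzero, bounded, Lipschitz and piecewise linear function. Normalizing so that $\e\beta_j^2=1$ at most doubles the error. If $Y$ is odd, we can take each $\beta_j$ even. Let $\varphi$ be a multiple of a truncation at a high level, with $\e\varphi(\Delta_0)^2=1/N$, and set
\[
F_k=\sum_{j=0}^k\beta_j(\Delta_0,\dots,\Delta_{j-1})\,\varphi(\Delta_j),\qquad 0\le k<N .
\]
These functions are bounded and Lipschitz. Given $\delta>0$, we can arrange that $1/N\le\delta$ and that $\hat Y=F_{N-1}$ satisfies $\|\hat Y-Y\|_{L^2}\le\delta$.

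Use these functions in \eqref{amp}, with $Z^0\sim N(0,1/N)$ and with the substitution $\Delta_0=z^0$, $\Delta_1=z^1$ and $\Delta_j=z^j-z^{j-1}$ for $j\ge2$. If $\Delta_0,\dots,\Delta_k$ are i.i.d.\ $N(0,1/N)$ under state evolution, then $\e[F_jF_k]=(j+1)/N$ for $j\le k$. It follows that $\Delta_0,\dots,\Delta_{k+1}$ are i.i.d.\ as well. By induction this holds up to $\Delta_N$.

By \eqref{amp}, state evolution and Gaussian integration by parts,
\[
2E_n(x^{N-1})\to\e[\hat YZ^N]+\sum_{j=1}^{N-1}\e[\partial_jF_{N-1}]\,\e[Z^jZ^N]=2\,\e[\hat YZ^N].
\]
Here $\e[\hat YZ^N]=\e[\hat Y(W_1-\Delta_0)]$, which is within $2\delta$ of $\e[YW_1]$. Truncation changes the energy by at most $\|A\|\,\nn{x^{N-1}}_2\nn{x-x^{N-1}}_2$. This quantity converges to
\[
2\|\hat Y-T_\ell\hat Y\|_{L^2}\le2\delta+2\|Y-T_\ell Y\|_{L^2}.
\]
Finally, $\nn{x}_2\to\|T_\ell\hat Y\|_{L^2}$ and $\nn{x}_p\to\|T_\ell\hat Y\|_{L^p}$. The latter tends to $\|T_\ell Y\|_{L^p}$ as $\delta\to0$. Choose $\ell$ large and then $\delta$ small. If $Y$ is odd, all the $F_k$ are odd, which gives the last assertion.
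\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{thm:alg} and \ref{thm:mart}]
Proposition \ref{prop:amp} gives $\cE(Y)\le\gp_p/\sqrt2$ for every $Y\in\cY$. With Proposition \ref{prop:Y}, this proves Theorem \ref{thm:mart}. For Theorem \ref{thm:alg}, run the iteration of Proposition \ref{prop:amp} for the variable $Y$ of Proposition \ref{prop:Y}, with a small enough error in both, and output $x/\|x\|_p$. The cost is a bounded number of matrix-vector products and $O(n)$ further operations.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:many}]
We may assume that $\varepsilon<1-q$. Let $x(z^0)$ be the vector in the preceding proof, before normalization, for accuracy $\varepsilon/2$. Condition on $A$, and assume that $\|A\|\le3$. The map $z^0\mapsto x(z^0)$ is then odd and $K$-Lipschitz, with values in $[-\ell,\ell]^n$. Therefore
\[
E_n(x(z)),\qquad\nn{x(z)}_p^p,\qquad\nn{x(z)}_2^2,\qquad n^{-1}\la x(z),x(z')\ra
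\]
are $Kn^{-1/2}$-Lipschitz in the seeds $z,z'$. Let $\xi^0,\xi^1,\dots$ be independent copies of $z^0$. For $t\in[0,1]$ and $i\ge1$, use the seeds $z^{(i)}=\sqrt t\,\xi^0+\sqrt{1-t}\,\xi^i$. By Gaussian concentration, each quantity above is within $\delta$ of its conditional mean, except with conditional probability $2e^{-n\delta^2/K}$.

For $i\ne j$, the conditional mean of $n^{-1}\la x(z^{(i)}),x(z^{(j)})\ra$ is continuous in $t$. It vanishes at $t=0$ because $x$ is odd. At $t=1$ it equals the conditional mean of $\nn{x}_2^2$. Choose $t=t(A)$ so that the ratio of these two means is $q$.

If $c$ is small enough in terms of $\delta$, a union bound shows that, with high probability, all four estimates hold for all $i\ne j$ up to $\lceil e^{cn}\rceil$. Proposition \ref{prop:amp} applies to the first seed, and the energies and norms for the other seeds are within $2\delta$ of those for the first. For small $\delta$, the vectors $x(z^{(i)})/\|x(z^{(i)})\|_p$ thus belong to $\mathcal M_\varepsilon$ and have the required overlaps.
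\end{proof}

\section{Open questions}\label{sec:open}

\begin{enumerate}
\item Our proof does not quantify $K(p,\varepsilon)$ in Theorem \ref{thm:alg}. Can it be taken polynomial in $1/\varepsilon$?
\item Theorem \ref{thm:gap} concerns bounded order parameters, which is all that the other theorems require. Describe the limit as $M\to\infty$. Is the limiting order parameter smooth and strictly increasing, and does it blow up like $(u-s)^{-1/2}$?
\item For which symmetric norms does Theorem \ref{thm:alg} hold? A natural class to try is that of Orlicz norms whose Young function has an increasing and log-concave second derivative. Our proof of \eqref{inv2} uses homogeneity.
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{lem:elem}}\label{app:elem}

We have $\frac{27}{50}\eta^2(1-\eta)\le\frac2{25}$ for $\eta>0$, with equality only at $\eta=2/3$. So at any given $r$ it suffices to prove
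\begin{equation}\label{goal}
R\ge\tfrac2{25}k^2 .
\end{equation}
We do so for $r$ above a threshold $r_0$, and we use the lower bound on $\eta$ only for $r<r_0$. Set $h=0$ on $(0,r_0]$, and define $r_0$ and the remaining pieces of $h$ as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
&r_0&h\text{ on }(r_0,\frac14]&h\text{ on }(\frac14,\frac8{15}]\\\hline
2<p\le5&\frac1{12}&84r^2-13r+\frac12&\frac{89}{10}-\frac8{5r}\\
5<p\le6&\frac3{20}&20r-3&\frac{89}{10}-\frac8{5r}\\
p>6&\frac14&\text{(empty)}&11-\frac{11}{4r}
\end{array}
\]
In each case $h$ is nonnegative and nondecreasing on $(0,\infty)$. Since $\lambda_a$ is decreasing in $a$, we may replace $a_p$ by any upper bound. Decimals in identities below are exact.

\medskip
\noindent{\bf Case $r>1$.} Expanding \eqref{R} gives $R=R_0+R_1k+k^2/10$, where
\begin{align*}
R_0&=\Bigl(w-\frac{26r-9}{12}\Bigr)^2+\frac{39-37(r-3/2)^2}{36},\\
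R_1&=r^3-6.5r^2+13.2r-7.9=(r-2.7)^2(r-1.1)+0.119-0.03r .
\end{align*}
For $1<r\le1.1$, we have $R_0\ge0.8$ and $R_1\ge-0.2$. Then $R_0+R_1k+k^2/50\ge0$, which is \eqref{goal}. For $r\ge1.1$ we have $R_1\ge0$, and it suffices to show that $R_0\ge0$. This is clear for $r\le5/2$.

Let $r\ge5/2$. The function $r^2\lambda_{2/3}(r)$ is convex, with value $153/22$ and slope $480/121$ at $r=3$. Bounding it below by this tangent line gives
\[
w-\frac{26r-9}{12}\ge\frac{9r-21}{5}>0 .
\]
With $z=r-3/2$, it follows that $R_0\ge\bigl(\frac{81}{25}-\frac{37}{36}\bigr)z^2-\frac{27}5z+\frac{10}3$. This quadratic has negative discriminant.

\medskip
\noindent{\bf Case $8/15<r<1$.} Now $g=0$, and $R=w^2+R_1k+k^2/10$ with
\[
R_1=(1-r)(12r-6-r^2)-\frac{3r-1}{10}\ge-\frac{3r-1}{10}\ge-\frac9{40}r^2 .
\]
Since $w\ge r^2$ and $(9/40)^2<4/50$, we obtain \eqref{goal}.

\medskip
\noindent{\bf Case $r_0<r<8/15$.} For any $\sigma\in\R$, we have $(w-rk)^2\ge2\sigma k(w-rk)-\sigma^2k^2$. If $2\sigma+h'\ge0$ and $a\ge a_p$, this gives
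\[
R\ge r^2kF+(6-h-2r\sigma-\sigma^2)k^2,\qquad F:=(2\sigma+h')\lambda_a(r)-h'-12+\frac{3r-1}{r^2}\,h .
\]
So \eqref{goal} follows from the two conditions
\begin{equation}\label{two}
\sigma^2+2r\sigma+h\le5.92,\qquad F\ge0 .
\end{equation}
Write $t=1/r$. There are five pieces to check, and $2\sigma+h'>0$ in each.
\begin{enumerate}
\item Let $p\le5$ and $7\le t\le12$. Take $a=\frac6{13}$ and $\sigma=\frac52-2r$. The first expression in \eqref{two} is convex in $r$ and is below $5.9$ at both endpoints. With $z=t-8\in[-1,4]$,
\[
t(12t+26)F=60+116z+217z^2-31z^3-6z^4 .
\]
For $z\le0$ this is at least $60+116z+217z^2>0$. For $z\ge0$ it is at least $60+116z-3z^2>0$.

\item Let $p\le5$ and $4\le t\le7$. Take $a=\frac6{13}$ and $\sigma=3-\frac{28}5r$. The first expression in \eqref{two} is again convex in $r$ and below $5.9$ at both endpoints. With $z=7-t\in[0,3]$,
\[
t(12t+26)F=138.6+156.4z+306z^2+7z^3-6z^4>0 .
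\]

\item Let $5<p\le6$ and $4\le t\le\frac{20}3$. Take $a=\frac12$ and $\sigma=1.7$. The first expression in \eqref{two} is at most $5.74$. Since $\lambda_a(r)\ge11/6$, we have $F\ge3t^2-29t+70.9>0$.

\item Let $p\le6$ and $\frac{15}8\le t\le4$. Take $a=\frac12$ and $\sigma=\frac34(t-2)$. Here $h=5.7-1.6(t-2)$. For $t\ge2$, we have $\sigma+2r\le2$, so $\sigma(\sigma+2r)\le1.5(t-2)$. For $t<2$, we have $\sigma(\sigma+2r)\le0$ and $h\le5.9$. This proves the first condition. With $z=t-3\in[-\frac98,1]$,
\[
(2t+4)F=6.3-3.6z+z^2(29.9+22.2z+3.2z^2)\ge6.3-3.6z+8z^2>0 .
\]

\item Let $p>6$ and $\frac{15}8\le t\le4$. Take $a=\frac23$, with the same $\sigma$ and $z$. The first condition holds because $h$ is smaller than in the previous piece. Also
\[
(4t+6)F=47.25+103.5z+z^2(168.75+82.5z+11z^2)\ge47.25+103.5z+89z^2>0 .
\]
\end{enumerate}

\noindent{\bf Case $r<r_0$.} Here $g=h=0$. Write $\lambda=\lambda_a(r)$ with $a\ge a_p$. Since $r^2\le w/\lambda$,
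\[
R\ge w^2-2kw\Bigl(r+\frac6\lambda\Bigr)+(r^2+6)k^2\ge-d\,k^2,\qquad d:=\frac{36}{\lambda^2}+\frac{12r}{\lambda}-6 .
\]
The quantity $d$ is increasing in $r$, so it is bounded by its value at $r_0$. Also $\eta\ge(p-1)(1-r_0)-1$. This gives the following bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
p&a&r_0&d\le&\eta\ge&\frac{27}{50}\eta^2(\eta-1)\ge\\\hline
(2,4]&2/5&1/12&-0.15&0&-0.08\\
(4,5]&6/13&1/12&1.03&1.75&1.24\\
(5,6]&1/2&3/20&3.55&2.4&4.35\\
(6,7]&10/19&1/4&6.94&2.75&7.14\\
(7,\infty)&2/3&1/4&10.11&3.5&16.5
\end{array}
\]
In every row $d<\frac{27}{50}\eta^2(\eta-1)$, which is the required inequality. \qed

\section{Analytic results for the Parisi PDE}\label{app:pde}

The arguments below are standard for Lipschitz initial conditions; see \cite{AC,JT,Lop1}. We include them because $f$ is neither Lipschitz nor twice differentiable.

\begin{proof}[\bf Proof of Proposition \ref{prop:reg} and Lemma \ref{lem:smooth}]
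Let $m$ be a step function, and start from $f$ or $f_\varepsilon$. By \cite[Lemma B.2]{CS}, formula \eqref{hc} preserves nonnegativity, evenness, convexity, and a bound $|B|\le K(1+|x|^\alpha)$ whose constant may depend on $m$. Convexity and the continuity of $U$ show that $B$ is continuous up to $\tau=0$.

To make the bound uniform, let $\bar B=(e^\tau(x+K))^\alpha$, where $K^{1-\alpha}\ge Me^T$. On $x\ge0$ we have $\partial_\tau\bar B\ge\frac12\bar B''+M\bar B\bar B'$. So $\bar B-B$ is a supersolution of a linear equation with drift $mB$ and bounded potential $m\bar B'$. The maximum principle gives $B\le\bar B$.

The equation $\partial_\tau B=\frac12B''+mBB'$ keeps its form when $x$, $\tau$ and $B$ are rescaled by the factors $z$, $z^2$ and $z^{-1}$. After rescaling with $z$ of order $1+|x|$, we may therefore assume that $B$ is bounded on a unit parabolic cylinder below a given point $(\tau,x)$ with $\tau\ge\tau_0$. Apply the interior $W^{2,1}_q$ estimates for the heat operator \cite[Chapter IV]{LSU} successively to $B,B',B'',\dots$. They give H\"older bounds on all these functions that depend on $m$ only through $M$. Undoing the scaling gives polynomial bounds on $[\tau_0,T]\times\R$, uniformly in $m$ and $\varepsilon$.

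For two step functions, $\Phi=U_1-U_2$ solves
\begin{equation}\label{diff}
\partial_\tau\Phi=\tfrac12\Phi''+\tfrac12m_2(B_1+B_2)\Phi'+\tfrac12(m_1-m_2)B_1^2 .
\end{equation}
By the maximum principle, $|\Phi|\le K(1+x^2)\int_0^T|m_1-m_2|$. This defines $U_m$ on $\cN_M$. Together with the interior estimates, it proves $(i)$ and $(ii)$. Since $f_\varepsilon\uparrow f$, the convergence in Lemma \ref{lem:smooth} follows from \eqref{hc} and the same estimates. The right-hand side of $(iv)$ is an exact solution of the PDE that starts below $f$, and \eqref{hc} is monotone. This proves $(iv)$.

Now start from $f_\varepsilon$, with $m$ a step function. Derivatives of \eqref{hc} are combinations of joint cumulants of the derivatives of $U(\tau_0,\cdot)$ under a tilted Gaussian law. The moments of this law grow polynomially in $x$, because $B$ is sublinear. So all derivatives are continuous and polynomially bounded up to $\tau=0$. In particular, $C$ is the tilted mean of $C(\tau_0,\cdot)$ plus $m$ times the tilted variance of $B(\tau_0,\cdot)$, whence $C\le K(1+x^2)$. The maximum principle applied to $\cL D=3cD$ gives $D\le0$ on $x\ge0$. Thus $C$ is bounded and $|b|\le K|x|$.

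Each of the functions
\[
\phi=(1+x^2)^{-\theta/2},\qquad \phi=x(1+x^2)^{-1-\theta/2},\qquad \phi=(1+x^2)^{-1-\theta/2}
\]
then satisfies $|\cL\phi|\le K|\phi|$. Compare $C$, $-D$ and $\pm D'$, respectively, with multiples of $e^{\pm K\tau}\phi$, using \eqref{lin} and $\cL D'=4cD'+3mD^2$. This proves the bounds in Lemma \ref{lem:smooth}.

Passing to the limit gives $C\ge0$, and $D\le0$ on $x\ge0$, for all $m\in\cN_M$. If either inequality in $(iii)$ failed to be strict at some point, the strong maximum principle would make $U$ a polynomial of degree at most two at all earlier times. This is impossible, since $U(\tau,\cdot)\to f$ as $\tau\downarrow0$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:ito}]
The drift grows sublinearly. Since $0<C(\tau,x)\le C(\tau,0)$, it is Lipschitz in $x$, uniformly on compact subsets of $[0,u)$. This gives existence, uniqueness and the moment bounds, as well as convergence of $X$ when $m$ converges in $L^1$.

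For step functions, It\^o's formula with \eqref{pde} and \eqref{lin} gives \eqref{ito}, the identity $dD_s=-3\gamma C_sD_s\,ds+D_s'\,dW_s$, and the formula for $U(u,0)$. These pass to the limit by Proposition \ref{prop:reg}. Where $\gamma=m$, we get
\[
\frac{d}{ds}\e D_s^2=\e\bigl[(D_s')^2-6mC_sD_s^2\bigr],\qquad\frac d{ds}\e C_s^3=3\,\e\bigl[C_sD_s^2-mC_s^4\bigr],
\]
and \eqref{third} follows.

For \eqref{variation}, apply the Feynman-Kac formula to \eqref{diff} with $m_2=m$ and $m_1=m+\lambda(\tilde m-m)$. It gives
\[
\frac{\Phi(u,0)}{\lambda}=\frac12\int_0^u(\tilde\gamma-\gamma)(s)\,\e B_1(u-s,X_s^\lambda)^2\,ds,
\]
where $X^\lambda$ has drift $\gamma(B_1+B_2)/2$. As $\lambda\downarrow0$, we have $X^\lambda\to X$ and $B_1\to B$, and dominated convergence applies. It remains to use $\int_0^u\kappa=\int_0^us\gamma(s)\,ds$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:density}]
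We follow \cite{Lop1}; the preservation of the sign of $V'''$ by the heat flow goes back to \cite{EN}. If $\gamma=m$ on $[s_0,s]$, then $X$ is the Doob transform of Brownian motion by $e^{mU}$ on this interval. Hence
\begin{equation}\label{doob}
e^{-V(x)}=\frac1{\sqrt{2\pi(s-s_0)}}\,\e\exp\Bigl(-mU(u-s_0,X_{s_0})-\frac{(x-X_{s_0})^2}{2(s-s_0)}\Bigr).
\end{equation}
We show that $V$ is even and convex, and that $V'''\le0$ on $(0,\infty)$. This implies the lemma. By \eqref{doob}, $V$ and its derivatives converge when $\gamma$ is approximated by step functions that equal $m$ on $[s_0,s]$. So we may assume that $\gamma$ is a step function.

Before the first jump at a positive time, $V$ is quadratic. At a jump, a positive multiple of $U$ is added to $V$, which preserves the three properties by Proposition \ref{prop:reg}. Between jumps, $e^{-V}$ solves the heat equation. This preserves evenness and, by Pr\'ekopa's theorem, convexity. The cumulant formulas used above show that $V''$ stays bounded and that the higher derivatives stay polynomially bounded. Finally, $\Phi=V'''$ solves $\partial_s\Phi=\frac12\Phi''-v\Phi'-3v'\Phi$ and vanishes at $x=0$. The maximum principle gives $\Phi\le0$ on $(0,\infty)$.
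\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AC} A.~Auffinger and W.-K. Chen. On properties of Parisi measures. {\em Probab. Theory Related Fields}, 161:817--850, 2015.

\bibitem{ACZ} A.~Auffinger, W.-K. Chen, and Q.~Zeng. The SK model is infinite step replica symmetry breaking at zero temperature. {\em Comm. Pure Appl. Math.}, 73:921--943, 2020.

\bibitem{HBC} H.-B. Chen. FRSB in the SK spin glass: convergence to full-interval support at zero temperature. arXiv:2607.18032, 2026.

\bibitem{CHL} W.-K. Chen, M.~Handschy, and G.~Lerman. On the energy landscape of the mixed even $p$-spin model. {\em Probab. Theory Related Fields}, 171:53--95, 2018.

\bibitem{CS} W.-K. Chen and A.~Sen. On $\ell_p$-Gaussian-Grothendieck problem. arXiv:2012.09343, 2020.

\bibitem{CG} F.~Cheng and Y.~Geng. Higher order derivatives in Costa's entropy power inequality. {\em IEEE Trans. Inform. Theory}, 61:5892--5905, 2015.

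\bibitem{Dom} T.~Dominguez. The $\ell^p$-Gaussian-Grothendieck problem with vector spins. arXiv:2112.05709, 2021.

\bibitem{EMS} A.~El~Alaoui, A.~Montanari, and M.~Sellke. Optimization of mean-field spin glasses. {\em Ann. Probab.}, 49:2922--2960, 2021. arXiv:2001.00904.

\bibitem{EN} R.~Ellis and C.~Newman. Extensions of the maximum principle: exponential preservation by the heat equation. {\em J. Differential Equations}, 30:365--379, 1978.

\bibitem{FU} G.~Folena and P.~Urbani. Marginal stability of soft anharmonic mean field spin glasses. arXiv:2106.16221, 2021.

\bibitem{Fri} A.~Friedman. {\em Partial differential equations of parabolic type}. Prentice-Hall, 1964.

\bibitem{GRSW} V.~Guruswami, P.~Raghavendra, R.~Saket, and Y.~Wu. Bypassing UGC from some optimal geometric inapproximability results. In {\em Proc. 23rd ACM-SIAM Symposium on Discrete Algorithms}, 699--717, 2012.

\bibitem{JT} A.~Jagannath and I.~Tobasco. Some properties of the phase diagram for mixed $p$-spin glasses. {\em Probab. Theory Related Fields}, 167:615--672, 2017.

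\bibitem{KNS} G.~Kindler, A.~Naor, and G.~Schechtman. The UGC hardness threshold of the $L_p$ Grothendieck problem. {\em Math. Oper. Res.}, 35:267--283, 2010.

\bibitem{LSU} O.~Ladyzhenskaya, V.~Solonnikov, and N.~Ural'tseva. {\em Linear and quasilinear equations of parabolic type}. American Mathematical Society, 1968.

\bibitem{Lop1} P.~Lopatto. Full replica symmetry breaking in the Sherrington-Kirkpatrick model. arXiv:2607.11756, 2026.

\bibitem{Lop2} P.~Lopatto. Parisi measure of the Sherrington-Kirkpatrick model with external field. arXiv:2610.00127, 2026.

\bibitem{Mon} A.~Montanari. Optimization of the Sherrington-Kirkpatrick Hamiltonian. In {\em Proc. 60th IEEE Symposium on Foundations of Computer Science}, 1417--1433, 2019.

\bibitem{OAI} OpenAI. Full support of the zero-temperature Sherrington-Kirkpatrick order parameter. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{SS} M.~Sawhney and M.~Sellke. Free energy universality of spherical spin glasses. arXiv:2408.13701, 2024.

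\bibitem{Sel} M.~Sellke. Optimizing mean field spin glasses with external field. arXiv:2105.03506, 2021.

\bibitem{Subag} E.~Subag. Following the ground states of full-RSB spherical spin glasses. {\em Comm. Pure Appl. Math.}, 74:1021--1044, 2021.

\bibitem{Zhou} Y.~Zhou. Existence of full replica symmetry breaking for the Sherrington-Kirkpatrick model at low temperature. Preprint, 2025.

\end{thebibliography}
}

\end{document}
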